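# A short proof of Clouâtre's similarity theorem for operators of class $C_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a multiplicity-free contraction of class $C_0$ whose minimal function $\theta$ is a Blaschke product with zeros of bounded multiplicity on a Carleson sequence. Clouâtre proved that $T$ is similar to the Jordan block $S(\theta)$ if $u(T)$ has closed range for every inner divisor $u$ of $\theta$. We give a short proof by writing down the similarity. The proof uses only the basic properties of $C_0$ contractions and of Hardy spaces, and it does not assume Carleson's interpolation theorem. It also extends to finite unions of Carleson sequences.

## 1. Introduction

A completely non-unitary contraction $T$ on a Hilbert space $H$ is of *class $C_0$* if the kernel of its $H^\infty$ functional calculus is nonzero. The kernel is then $\theta H^\infty$ for an inner function $\theta$, the *minimal function* of $T$. We call $T$ *multiplicity-free* if it has a cyclic vector. The *Jordan block* $S(\theta)$ is the compression of multiplication by $z$ to $H^2\ominus\theta H^2$. Its minimal function is $\theta$, and $u(S(\theta))$ is the compression of multiplication by $u$.

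For a finite or infinite Blaschke sequence $(\lambda_j)$ in the unit disc $\mathbb D$, put
$$
b_j(z)=\frac{\overline{\lambda_j}}{|\lambda_j|}\,\frac{\lambda_j-z}{1-\overline{\lambda_j}z},\qquad B=\prod_j b_j,\qquad B_j=B/b_j,
$$
with $b_j(z)=z$ if $\lambda_j=0$. The sequence is a *Carleson sequence* if
$$
\delta:=\inf_j|B_j(\lambda_j)|>0 .
$$

**Theorem 1.** *Let $(\lambda_j)$ be a Carleson sequence, let $1\le m_j\le M$ be integers, and let $\theta=\prod_j b_j^{m_j}$. Let $T$ be a multiplicity-free operator of class $C_0$ with minimal function $\theta$. If $B(T)$ has closed range, then $T$ is similar to $S(\theta)$ and to $\bigoplus_j S(b_j^{m_j})$.*

Since $B$ divides $\theta$, this contains Clouâtre's main result [1, Theorem 5.7 and Corollary 5.8], where $u(T)$ is assumed to have closed range for every inner divisor $u$ of $\theta$.

### Earlier work

The only earlier proof of Clouâtre's theorem that I know is the one in [1]. It has three stages.

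1. Up to similarity, $T$ is split into an orthogonal sum of finite blocks. This uses Carleson's interpolation theorem, Vasyunin's interpolation theorem for germs, and Dixmier's unitarization theorem.
2. The closed range hypothesis is transferred uniformly to the blocks. This uses corona-type estimates for the generalized Carleson condition.
3. Each block is compared with a Jordan cell. This uses the quasisimilarity of $T$ and $S(\theta)$, and a norm estimate for similarities of nilpotent matrices.

Clouâtre later treated more general Blaschke products under quantitative hypotheses on the functional calculus [2, 3]. Clouâtre and Timko [4] extended the block decomposition to commuting row contractions. Gamal' [5] proved that a $C_0$ operator of finite multiplicity, annihilated by a finite product of interpolating Blaschke products, is similar to a contraction with finite defect indices. Her result needs no closed range hypothesis, but the contraction it produces need not be a Jordan block.

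### What is new

The proof below does not decompose $T$, and it uses none of the results listed in stages 1–3. We define one explicit map $Y:H^2\to H$ that intertwines the shift with $T$. Interpolation of values, with no derivatives, shows that $Y$ is onto modulo $B(T)H$. Since $B(T)$ is nilpotent, $Y$ is onto, and so it induces the similarity. The interpolation we need is proved in full by a telescoping product.

The introduction of [1] asks whether the theorem extends to finite unions of Carleson sequences. Our argument gives a positive answer, with $S(\theta)$ as the model. I am not aware of an earlier proof of this statement.

**Theorem 2.** *Let $\theta=\theta_1\cdots\theta_M$, where each $\theta_i$ is the Blaschke product of a Carleson sequence $\Lambda_i$. The sequences may overlap. A multiplicity-free operator $T$ of class $C_0$ with minimal function $\theta$ is similar to $S(\theta)$ if and only if each $\theta_i(T)$ has closed range.*

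Sections 2–5 prove Theorem 1, and Section 6 proves Theorem 2.

## 2. Standard facts

We use Beurling's theorem: every nonzero closed shift-invariant subspace of $H^2$ is $\varphi H^2$ for an inner function $\varphi$. We also use that a function in $H^\infty$ vanishing at every $\lambda_j$ lies in $BH^\infty$.

For $T$ of class $C_0$ we use two facts [8, Theorem III.2.1 and Proposition III.4.2].

- The calculus $u\mapsto u(T)$ is a contractive homomorphism, and $u_n(T)\to u(T)$ weakly whenever $u_n\to u$ boundedly and pointwise on $\mathbb D$.
- $T^{*n}\to0$ strongly.

We recall the usual model of $T$. Let $D=(I-TT^*)^{1/2}$, and let $H^2(H)$ be the $H$-valued Hardy space. Since $\|DT^{*n}x\|^2=\|T^{*n}x\|^2-\|T^{*(n+1)}x\|^2$, the map
$$
V:H\to H^2(H),\qquad Vx=\sum_{n\ge0}z^nDT^{*n}x,
$$
is an isometry. Hence $W=V^*$ maps $H^2(H)$ **onto** $H$. For $g\in H^2(H)$ we have
$$
W(ug)=u(T)Wg\qquad(u\in H^\infty), \tag{1}
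$$
$$
\langle Wg,e\rangle=\langle g(\lambda),De\rangle\qquad(\lambda\in\mathbb D,\ T^*e=\bar\lambda e). \tag{2}
$$
For $u=z$, identity (1) follows from the definition of $V$. It extends to all $u$ by bounded pointwise approximation by polynomials. Identity (2) holds because $Ve=(1-\bar\lambda z)^{-1}De$.

## 3. Interpolation

Functions as in the next lemma are known as P. Beurling functions [6, Chapter VII]. Our construction is a multiplicative variant of Jones's explicit formula [7] (see also [9]). The idea of ordering the points by modulus and telescoping comes from there.

**Lemma 3.** *For a Carleson sequence $(\lambda_j)$ there are $F_j\in H^\infty$ such that*
$$
F_j(\lambda_j)=1,\qquad F_j(\lambda_k)=0\quad(k\ne j),\qquad \sum_j|F_j|\le C:=4\delta^{-3}\quad\text{on }\mathbb D .
$$

*Proof.* Number the points so that $|\lambda_1|\le|\lambda_2|\le\cdots$, and put
$$
P_j=\prod_{k>j}\frac{1+b_k}{2}\quad(j\ge0),\qquad G_j=\frac{1-b_j}{2}\,P_j\quad(j\ge1).
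$$
The products converge locally uniformly because $\sum_k|1-b_k|$ does, and $|P_j|\le1$. The parallelogram law gives $\left|\frac{1-b_j}2\right|^2+\left|\frac{1+b_j}2\right|^2\le1$. Therefore $|G_j|^2\le|P_j|^2-|P_{j-1}|^2$, and
$$
\sum_j|G_j|^2\le1 .
$$

Let $k>j$ and $r=|\lambda_k|$. After a rotation of the variable, $b_k$ is $(r-z)/(1-rz)$. So it maps the disc $|z|\le r$ onto the disc with diameter $[0,2r/(1+r^2)]$. This lies in the disc with diameter $[0,1]$, which is $\{w:\operatorname{Re}w\ge|w|^2\}$. Thus $w=b_k(\lambda_j)$ satisfies
$$
\frac{|1+w|}{2}\ge\frac{1+|w|^2}{2}\ge|w| .
$$
Multiplying over $k>j$ gives $|G_j(\lambda_j)|\ge\delta/2$. Now take
$$
F_j=\frac{B_j\,G_j^2}{B_j(\lambda_j)\,G_j(\lambda_j)^2}.\qquad\square
$$

The series formed from the $F_j$ below converge pointwise and have locally uniformly bounded partial sums, so their sums are holomorphic.

## 4. The similarity

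Let $(\lambda_j)$ and $\theta$ be as in Theorem 1.

**Proposition 4.** *Let $T$ be of class $C_0$ with minimal function $\theta$. Suppose that $B(T)H$ is closed and that $\dim\ker(T-\lambda_j)^*=1$ for every $j$. Then $T$ is similar to $S(\theta)$.*

*Proof.* Let $e_j$ span $\ker(T-\lambda_j)^*$. Since $\|De_j\|^2=(1-|\lambda_j|^2)\|e_j\|^2$, we can scale $e_j$ so that $d_j=De_j$ is a unit vector. Define
$$
\Phi=\sum_jF_j\,d_j,\qquad Y:H^2\to H,\qquad Yf=W(f\Phi).
$$
Then $\Phi(\lambda_j)=d_j$ and $\|\Phi(z)\|\le C$. So $Y$ is bounded, and (1) gives
$$
Y(uf)=u(T)Yf\qquad(u\in H^\infty,\ f\in H^2). \tag{3}
$$

**Step 1: a vector $y$ orthogonal to every $e_j$ lies in $B(T)H$.**
The function $(z-\lambda_j)F_j$ vanishes at every $\lambda_k$, so it lies in $BH^\infty$. Hence $F_j(T)$ maps $(T-\lambda_j)H$ into the closed subspace $B(T)H$. Since $y\in e_j^\perp=\overline{(T-\lambda_j)H}$, we get $F_j(T)y\in B(T)H$.

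Put $F=\sum_jF_j$. The series $F(T)y=\sum_jF_j(T)y$ converges weakly, so $F(T)y\in B(T)H$. Also $1-F\in BH^\infty$, so $y-F(T)y\in B(T)H$. Thus $y\in B(T)H$.

**Step 2: $H=YH^2+B(T)H$.**
Given $x\in H$, write $x=Wg$ and put
$$
f(z)=\sum_jF_j(z)\,\langle g(z),d_j\rangle .
$$
Then $|f(z)|\le C\|g(z)\|$, so $f\in H^2$. Applying (2) twice,
$$
\langle Yf,e_j\rangle=f(\lambda_j)\langle\Phi(\lambda_j),d_j\rangle=\langle g(\lambda_j),d_j\rangle=\langle x,e_j\rangle .
$$
By Step 1, $x-Yf\in B(T)H$.

**Step 3: $Y$ is onto.**
By (3), $B(T)$ maps $YH^2$ into itself. Substituting Step 2 into itself repeatedly gives
$$
H=YH^2+B(T)^MH .
$$
Since $\theta$ divides $B^M$, the last summand is zero.

**Step 4: $Y$ induces a similarity.**
By (3), $\ker Y$ is a closed shift-invariant subspace containing $\theta H^2$. So $\ker Y=\varphi H^2$ with $\varphi$ inner. Then $\varphi(T)Y=0$, and $\varphi(T)=0$ because $Y$ is onto. Thus $\theta$ divides $\varphi$, and $\ker Y=\theta H^2$.

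The restriction of $Y$ to $H^2\ominus\theta H^2$ is therefore a bounded bijection onto $H$, and its inverse is bounded by the open mapping theorem. For $f\in H^2\ominus\theta H^2$ we have $YS(\theta)f=Y(zf)=TYf$. $\square$

Step 3 is the nilpotent case of Nakayama's lemma. Step 4 is a standard argument; compare [5, Section 2].

## 5. Proof of Theorem 1

It suffices to check that both $T$ and $J=\bigoplus_jJ_j$, where $J_j=S(b_j^{m_j})$, satisfy the hypotheses of Proposition 4. Both are then similar to $S(\theta)$.

**The operator $T$.** Only the dimension condition needs checking. Let $\lambda$ be a zero of $\theta$. The nonzero operator $\big(\theta/(z-\lambda)\big)(T)$ annihilates $(T-\lambda)H$. So this range is not dense, and $\ker(T-\lambda)^*\ne0$. Let $\xi$ be a cyclic vector. If $e\in\ker(T-\lambda)^*$ is orthogonal to $\xi$, then $\langle T^n\xi,e\rangle=\lambda^n\langle\xi,e\rangle=0$ for all $n$, so $e=0$. Hence $\dim\ker(T-\lambda)^*=1$.

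**The operator $J$.** We have $u(J)=\bigoplus_j u(J_j)$, so $J$ is of class $C_0$ with minimal function $\theta$.

Let $k_j=(1-|\lambda_j|^2)^{1/2}(1-\overline{\lambda_j}z)^{-1}$. Each $J_i^*$ is the restriction of the backward shift to $H^2\ominus b_i^{m_i}H^2$. The eigenspace of the backward shift at $\overline{\lambda_j}$ is $\mathbb Ck_j$, and $k_j\in H^2\ominus b_i^{m_i}H^2$ exactly when $i=j$. So $\dim\ker(J-\lambda_j)^*=1$.

To see that $B(J)$ has closed range, write
$$
B(J)=\Big(\bigoplus_jb_j(J_j)\Big)\Big(\bigoplus_jB_j(J_j)\Big).
$$
The operator $b_j(J_j)$ shifts the orthonormal basis $k_j,b_jk_j,\dots,b_j^{m_j-1}k_j$ and kills its last vector. So the first factor is a partial isometry.

For the second factor, write $B_j(J_j)=B_j(\lambda_j)I-Q_j$. Then $\|Q_j\|\le2$, and $Q_j^M=0$ because $b_j$ divides $B_j(\lambda_j)-B_j$. By the finite geometric series, $B_j(J_j)$ has an inverse of norm at most $\sum_{n=0}^{M-1}2^n\delta^{-n-1}$. So the second factor is invertible, and $B(J)$ has closed range. $\square$

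## 6. Proof of Theorem 2

If $u$ is an inner divisor of $\theta$, the range of $u(S(\theta))$ is the closed subspace $uH^2\ominus\theta H^2$. This proves necessity.

For sufficiency, note that the argument for $T$ in Section 5 gives $\dim\ker(T-\lambda)^*=1$ at every zero $\lambda$ of $\theta$. Choose a spanning vector $e_\lambda$ such that $d_\lambda=De_\lambda$ is a unit vector. We construct a bounded holomorphic function $\Phi:\mathbb D\to H$ for which the numbers
$$
a_\lambda=\langle\Phi(\lambda),d_\lambda\rangle\qquad(\lambda\in\Lambda_1\cup\dots\cup\Lambda_M)
$$
are bounded away from zero.

Suppose that $\Phi$ already satisfies $|a_\lambda|\ge c>0$ on $\Lambda_1\cup\dots\cup\Lambda_{i-1}$. For $i=1$, start with $\Phi=0$ and $c=1$. Let $F_{i,\lambda}$ $(\lambda\in\Lambda_i)$ and $C_i$ be the functions and the constant that Lemma 3 gives for $\Lambda_i$. Write $a_\lambda=\omega_\lambda|a_\lambda|$ with $|\omega_\lambda|=1$, and replace $\Phi$ by
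$$
\Phi+\frac{c}{2C_i}\sum_{\lambda\in\Lambda_i}\omega_\lambda F_{i,\lambda}\,d_\lambda .
$$
Every $a_\lambda$ changes by at most $c/2$, so $|a_\lambda|\ge c/2$ on the earlier sequences. On $\Lambda_i$, each $|a_\lambda|$ increases by exactly $c/(2C_i)$. After $M$ steps we have the required $\Phi$.

Put $Yf=W(f\Phi)$, so that (3) holds. Fix $i$. Given $x=Wg$, let
$$
f(z)=\sum_{\lambda\in\Lambda_i}a_\lambda^{-1}F_{i,\lambda}(z)\,\langle g(z),d_\lambda\rangle .
$$
Then $f\in H^2$, and (2) gives $\langle Yf,e_\lambda\rangle=a_\lambda f(\lambda)=\langle x,e_\lambda\rangle$ for $\lambda\in\Lambda_i$. Step 1 of Proposition 4 did not use the form of the minimal function, so it applies to $\Lambda_i$ and $\theta_i$. It yields $x-Yf\in\theta_i(T)H$. Hence
$$
H=YH^2+\theta_i(T)H\qquad(i=1,\dots,M).
$$
Each $\theta_i(T)$ maps $YH^2$ into itself, so substituting these identities into one another gives
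$$
H=YH^2+\theta_1(T)\cdots\theta_M(T)H=YH^2 .
$$
Step 4 now applies without change and shows that $T$ is similar to $S(\theta)$. $\square$
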